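\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\T}{^{\mathsf T}}

\begin{document}

\title[Affine directions for a nonconstant right-hand side]{The polynomial Monge--Amp\`ere equation in four variables: affine directions for a nonconstant right-hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamus and Hajto proved that, over an algebraically closed field of characteristic zero, a polynomial $\phi$ in four variables with nonzero constant Hessian determinant is affine in some direction. We allow the determinant to be any nonzero polynomial, of degree $e$, and find the optimal conclusion for each bound on $e$. For $e\le2$ there is still an affine direction, and for $e=3$ there need not be one. For $e\le5$ there is a direction of degree at most two. For one right-hand side of degree six there are solutions of arbitrarily large degree in all directions. For every $e$ we prove the sharp bound $(e+5)/4$ for the least directional degree, unless $\phi$ has a weighted leading form of one explicit shape. The same bound holds without exception on the members of a pencil of parallel hyperplanes. The proofs start from a single extremal weight vector. In six or more variables no bound exists, even when the Hessian determinant is constant and the gradient is a polynomial automorphism.
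\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polynomial solutions and affine directions}
Throughout, $K$ is an algebraically closed field of characteristic zero. We consider the Monge--Amp\`ere equation
\begin{equation}\label{eq:MA}
\det\Hess\phi=f,\qquad \phi,f\in K[x_1,\dots,x_n],\quad f\neq0,
\end{equation}
and we put $e=\deg f$. For $v\in K^n\setminus\{0\}$ we write $\deg_v\phi$ for the degree in $t$ of $\phi(x+tv)\in K[x][t]$, and
\[
\mu(\phi)=\min_{v\neq0}\deg_v\phi
\]
for the \emph{least directional degree}. A solution of \eqref{eq:MA} has $\mu(\phi)\ge1$. A vector with $\deg_v\phi\le1$ is an \emph{affine direction}. For $n\ge2$ the equation puts no bound on $\deg\phi$, as $x_1x_2+g(x_1)$ shows. The question is whether it bounds $\mu(\phi)$.

Most earlier work concerns $e=0$, the setting of the Hessian conjecture. In that case Dillen \cite{Dil91} found an affine direction for $n=2$, and de~Bondt \cite{dB15} for $n=3$. For $n=4$, Ni \cite{Ni26} treated quartic solutions and Liu \cite{Liu26} studied real solutions of Lorentzian signature. Adamus and Hajto \cite[Theorem~1.1]{AH}, following a strategy of Tang \cite{Tan26}, then obtained an affine direction for every solution with $n=4$ and $e=0$. This implies that the Hessian conjecture in four variables and the plane Jacobian conjecture are equivalent. We determine how far the hypothesis $e=0$ can be relaxed, and what happens beyond that point.

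\begin{theorem}[affine directions]\label{thm:main}
Let $\phi$ be a solution of \eqref{eq:MA} in four variables.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $e\le2$, then $\phi$ has an affine direction.
\item If $e\le5$, then $\mu(\phi)\le2$.
\end{enumerate}
Both thresholds are exact. The polynomial $x_1^3+x_2^3+x_3^3+x_4^2$ has $e=3$ and no affine direction. For $f=(x_2+x_1x_3+\frac12x_1^2x_4)^2$, of degree six, $\mu$ is unbounded on the solutions of \eqref{eq:MA}.
\end{theorem}

\subsection{Right-hand sides of arbitrary degree}
The failure at $e=6$ has a single source. Write the four variables as $x$ and $y=(y_1,y_2,y_3)$. A \emph{twisted power} is a polynomial
\begin{equation}\label{eq:twisted}
c\,x^k\,(y_1+x^ay_2+x^by_3)^D,\qquad c\in K^\times,\quad k\ge0,\quad 0<a<b,\quad D\ge2 .
\end{equation}
We call $\phi$ \emph{twisted} if there are linear coordinates $(x,y)$ and positive weights, that of $x$ being strictly the smallest, for which the leading form of $\phi$ is a twisted power with $D=\deg_y\phi$. Then $\deg\phi\ge3D$, so the highest homogeneous part of a twisted polynomial has a linear factor of multiplicity at least $\frac23\deg\phi$.

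\begin{theorem}[arbitrary degree]\label{thm:all}
Let $\phi$ be a solution of \eqref{eq:MA} in four variables.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\phi$ is not twisted, then $\mu(\phi)\le(e+5)/4$. Equality occurs for every value $\mu(\phi)\ge2$.
\item In all cases there is a nonzero linear form $\ell$ such that, for every $c\in K$, the restriction of $\phi$ to the hyperplane $\{\ell=c\}$ has a direction of degree at most $(e+5)/4$. The integer part of this bound cannot be lowered when $4$ divides $e$.
\end{enumerate}
\end{theorem}

In at most three variables, de~Bondt \cite[Theorem~2.2]{dB15} showed that every solution of \eqref{eq:MA} has a leading form with nonzero Hessian determinant, for suitable coordinates and positive weights. He also showed that this is false in four variables \cite[Example~2.3]{dB15}. The two theorems above rest on the following description of the exceptions.

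\begin{theorem}[leading forms]\label{thm:tri}
Every polynomial $\phi$ in four variables has at least one of the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It has an affine direction.
\item For some linear coordinates and positive weights, its leading form has nonzero Hessian determinant.
\item It is twisted.
\end{enumerate}
\end{theorem}

\subsection{Other numbers of variables}
Let $\delta_n(e)$ be the supremum of $\mu(\phi)$ over all solutions of \eqref{eq:MA} in $n$ variables with $\deg f\le e$. The theorem of Adamus and Hajto is the equality $\delta_4(0)=1$.

\begin{theorem}[any number of variables]\label{thm:table}
One has
\[
\delta_n(e)=\begin{cases}
1+\bigl\lfloor\frac{e+1}n\bigr\rfloor&\text{if } n\le3,\text{ or } n=4\text{ and }e\le5,\\[2pt]
\infty&\text{if } n=4\text{ and }e\ge6,\text{ or }n=5\text{ and }e\ge4,\text{ or }n\ge6 .
\end{cases}
\]
For every $n\ge6$, $\mu$ is already unbounded on the polynomials whose gradient is a polynomial automorphism.
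\end{theorem}

Four values are not covered, namely $\delta_5(e)$ for $0\le e\le3$. They are at least two, because the five-variable solution of Meng and Yang \cite{MY26} has no affine direction \cite[Theorem~1.5]{AH}.

\begin{remark}[attribution]
From \cite{AH} we use only the classification \ref{E3} below of singular Hessians in four variables, which is due to Tang and de~Bondt. The main theorem of \cite{AH} is not used. Its proof follows paths of weights from wall to wall. Here these paths are replaced by one extremal problem, in the spirit of the optimal one-parameter subgroups of Kempf \cite{Kem78}. The weights $(-\eta,1,1+\eta,1+2\eta)$ of Section~\ref{sec:singular} come from \cite[Lemma~3.3]{Tan26}, as presented in \cite[Lemma~10.15]{AH}. Example~\ref{ex:six} is built on a nilpotent Jacobian matrix of van~den~Essen \cite[Chapter~7]{vdE00}.
\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} contains the quoted results and a formula for the Hessian in a moving frame. Section~\ref{sec:weights} proves Theorem~\ref{thm:tri} and bounds $\mu(\phi)$ in its case (b). Twisted solutions are studied in Sections~\ref{sec:singular} and~\ref{sec:quadratic}. Section~\ref{sec:examples} gives the examples, Section~\ref{sec:proofs} proves Theorems~\ref{thm:main}, \ref{thm:all} and~\ref{thm:table}, and Section~\ref{sec:end} lists what is left undecided.

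\section{Preliminaries}\label{sec:prelim}

\subsection{Weights}
For a weight vector $w$ put $|w|=w_1+\dots+w_n$, and let $\deg_w\phi$ be the largest weight of a monomial of $\phi$. The terms of this weight make up the \emph{leading form}. Weights may be zero or negative unless we say otherwise.

\begin{lemma}\label{lem:lead}
Let $\deg_w\phi\le E$, and let $P$ be the part of $\phi$ of weight $E$. Then $\det\Hess P$ is the part of $\det\Hess\phi$ of weight $nE-2|w|$. In particular, for a solution of \eqref{eq:MA}, all monomials of $\det\Hess P$ have degree at most $e$.
\end{lemma}
\begin{proof}
The monomials of $\partial_i\partial_j\phi$ have weight at most $E-w_i-w_j$, and those of exactly this weight form $\partial_i\partial_jP$. Now expand the determinant.
\end{proof}

\subsection{Results from the literature}
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} If $n\le3$ and $\det\Hess\phi\neq0$, then for some linear coordinates and positive weights the leading form of $\phi$ has nonzero Hessian determinant \cite[Theorem~2.2]{dB15}.
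\item\label{E2} A polynomial in two variables with zero Hessian determinant and no terms of degree at most one is a polynomial in one linear form \cite[Theorem~3.1]{dBvdE04}.
\item\label{E3} Let $P\in K[x_1,\dots,x_4]$ have zero Hessian determinant and no terms of degree at most one. In suitable linear coordinates $P$ has one of the following shapes.
\begin{enumerate}[label=\textup{(S\arabic*)},ref=\textup{(S\arabic*)}]
\item\label{S1} $P$ does not involve $x_4$.
\item\label{S2} $P=U_0+x_3U_3+x_4U_4$, where $U_i\in K[x_1,x_2]$ and $dU_3\wedge dU_4=0$.
\item\label{S3} $P=\sum_{j\ge2}h_j(x_1)L^j+M$. Here the polynomials $h_j$ are not all zero, $L$ is a linear form in $x_2,x_3,x_4$ with coprime coefficients in $K[x_1]$, and $M$ has degree at most one in $(x_2,x_3,x_4)$.
\end{enumerate}
If $P$ is weighted homogeneous for rational weights, the change of coordinates can be made within the blocks of variables of equal weight. This combines \cite[Theorem~2.3]{Tan26} with \cite[Section~7]{dB16}. Full proofs are in \cite[Theorem~9.12, Lemmas~10.6, 10.10 and~10.11]{AH}.
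\end{enumerate}

\subsection{Moving frames}
In the next lemma $x$ is one variable and $y$ is a vector of variables. The coefficients may lie in any field of functions of $x$ which is closed under $'=d/dx$.

\begin{lemma}\label{lem:frame}
Let $z=\Lambda(x)y$ with $\Lambda$ invertible, and let $\phi=G(x,z)$. Put $\Gamma=\Lambda'\Lambda^{-1}$, $p=\nabla_zG$ and $q=\nabla_zG_x+\Gamma\T p$. Then $\Hess\phi$ is congruent to
\begin{equation}\label{eq:frame}
\begin{pmatrix}G_{xx}+p\T(\Gamma'-\Gamma^2)z&q\T\\ q&\Hess_zG\end{pmatrix},
\end{equation}
and $\det\Hess\phi$ is $(\det\Lambda)^2$ times the determinant of this matrix.
\end{lemma}
\begin{proof}
Put $H=\Hess_zG$. One has $\phi_x=G_x+p\T\Gamma z$. In the basis $\partial_x,\partial_{z_1},\partial_{z_2},\dots$, where $\partial_x$ is taken at fixed $y$, the form $\Hess\phi$ has the lower block $H$, the border $q+H\Gamma z$, and the corner
\[
\phi_{xx}=G_{xx}+2(\nabla_zG_x)\T\Gamma z+p\T(\Gamma'+\Gamma^2)z+(\Gamma z)\T H\,\Gamma z .
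\]
Replacing the first basis vector by $\partial_x-\sum_i(\Gamma z)_i\partial_{z_i}$ gives \eqref{eq:frame}.
\end{proof}

The \emph{standard frame} in four variables is
\begin{equation}\label{eq:ABC}
A=y_1+xy_2+\tfrac12x^2y_3,\qquad B=\partial_xA=y_2+xy_3,\qquad C=\partial_xB=y_3 .
\end{equation}
For $G\in K[A,B,C]$ the lemma gives
\begin{equation}\label{eq:std}
\det\Hess_{(x,y)}G=\det\begin{pmatrix}
-CG_A&0&G_A&G_B\\
0&G_{AA}&G_{AB}&G_{AC}\\
G_A&G_{AB}&G_{BB}&G_{BC}\\
G_B&G_{AC}&G_{BC}&G_{CC}\end{pmatrix}.
\end{equation}
If $G_{CC}=0$, this equals
\begin{equation}\label{eq:affC}
\begin{split}
&CG_A\bigl(G_{AA}G_{BC}^2-2G_{AB}G_{AC}G_{BC}+G_{BB}G_{AC}^2\bigr)\\
&\qquad+(G_AG_{AC}-G_BG_{AB})^2+G_{AA}G_B(2G_AG_{BC}-G_BG_{BB}).
\end{split}
\end{equation}
If $G_C=0$, then the determinant is
\begin{equation}\label{eq:noC}
-G_B^2\,(G_{AA}G_{BB}-G_{AB}^2).
\end{equation}
By \eqref{eq:frame}, the last formula also holds for $G\in K[x,A,B]$.

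\subsection{Twisted powers}
Call $L=l_1(x)y_1+l_2(x)y_2+l_3(x)y_3$ \emph{nondegenerate} if $l_1,l_2,l_3\in K[x]$ are linearly independent over $K$. Their Wronskian is then nonzero, so $L,L',L''$ is a basis of the linear forms in $y$ over $K(x)$.

\begin{lemma}\label{lem:rigid}
Let $P\in K[x,y]$ have zero Hessian determinant and no terms of degree at most one. Suppose that its leading form $P_0$ is a twisted power, for rational weights of which that of $x$ is strictly the smallest. Then $P=\sum_{j\ge2}h_j(x)L^j+M$ with $L$ nondegenerate and $\deg_yM\le1$.
\end{lemma}
\begin{proof}
Write $P_0=cx^kL_0^D$. Since $D_vL_0\neq0$ for all $v\neq0$, the polynomial $P_0$ has no affine direction. Apply Lemma~\ref{lem:frame} to $P_0$ with $z=(L_0,L_0',L_0'')$. The last row of \eqref{eq:frame} is zero, and the complementary principal minor is $-G_{z_1}^2G_{z_1z_1}\neq0$. So $\Hess P_0$ has rank three, and its kernel is spanned by $(0,l\times l')$, where $l=(1,x^a,x^b)$. The components of $l\times l'$ are nonzero monomials of distinct degrees. Hence the multiples of $x$ are the only constant linear forms which vanish on the kernel.

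Take the weights $w$ integral and put $E=\deg_wP$. Substitute $\tau^{-w_i}x_i$ for each variable $x_i$ and multiply by $\tau^E$. This gives a family $P_\tau$ with limit $P_0$ at $\tau=0$. Having an affine direction is a closed condition, so $P$ has none. Therefore $P$ has the shape \ref{S3} with $L$ nondegenerate. Let $\ell$ be the first coordinate of that shape. The form $\Hess P$ has rank at most one on $\ker\ell$. In the limit, $\Hess P_0$ has rank at most one on $\ker\ell_0$, where $\ell_0$ is the leading form of $\ell$. So $\ell_0$ vanishes on the kernel of $\Hess P_0$, for otherwise this restriction would have rank three. Thus $\ell_0\in Kx$, and $\ell\in Kx$ because $x$ has the smallest weight. Adding multiples of $x$ to the other three coordinates does not affect the shape \ref{S3}.
\end{proof}

\section{Extremal weights}\label{sec:weights}

We maximize the sum of the weights while keeping $\deg_w\phi\le1$. Each shape in \ref{E3} allows this sum to be raised, possibly by lowering some weights. If the weights are bounded below by a small constant, the only shape that can block such a change is a twisted power.

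\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Suppose that $\phi$ has no affine direction. Put $d=\deg\phi$ and $\varepsilon=1/(4d^3)$. Consider the pairs formed by a system of linear coordinates and a vector $w\in\Q^4$ with
\begin{equation}\label{eq:adm}
\deg_w\phi\le1,\qquad w_i\ge\varepsilon\quad(i=1,\dots,4).
\end{equation}
Such pairs exist. They satisfy $w_i\le\frac12$, since $\phi$ has degree at least two in each coordinate. Only finitely many sets of monomials occur as supports of $\phi$ in the various coordinate systems, and each of them defines a rational polytope by \eqref{eq:adm}. So we can fix a pair for which $|w|$ is maximal.

Let $P$ be the part of $\phi$ of weight one. It has no terms of degree at most one. A linear change within the blocks of equal weight gives another maximal pair. In any such coordinates,
\begin{equation}\label{eq:nou}
\text{no }u\in\Q^4\text{ satisfies }\deg_uP\le0,\quad |u|>0,\quad\text{and }u_i\ge0\text{ whenever }w_i=\varepsilon .
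\end{equation}
Indeed, for such $u$ and small $\tau>0$ the vector $w+\tau u$ would satisfy \eqref{eq:adm}. If $\det\Hess P\neq0$, then (b) holds. Otherwise we go through the shapes of \ref{E3}.

\emph{Shape \ref{S1}.} The vector $u=(0,0,0,1)$ contradicts \eqref{eq:nou}. The vectors $v$ with $D_vP=0$ form a sum of subspaces of the weight blocks, so the same argument shows that $D_vP\neq0$ for all $v\neq0$.

\emph{Shape \ref{S2}.} By the previous case $U_3,U_4$ are linearly independent. They are weighted homogeneous of the weights $\alpha=1-w_3$ and $\beta=1-w_4$, and we may assume $\frac12\le\alpha\le\beta$. Contracting $dU_3\wedge dU_4=0$ with the weighted Euler field gives $\alpha U_3\,dU_4=\beta U_4\,dU_3$. So $U_4^{r\alpha}/U_3^{r\beta}$ is constant, where $r$ is a common denominator of $\alpha$ and $\beta$. Linear independence gives $\alpha<\beta$.

For $i=1,2$ put $u_i=-1$ if $w_i>\varepsilon$, and $u_i=0$ otherwise. Since $d\varepsilon<\frac12$, every monomial of $U_3$ contains a variable of weight greater than $\varepsilon$. Hence $\deg_uU_3\le-1$, and the integer $\deg_uU_4=(\beta/\alpha)\deg_uU_3$ is at most $-2$. With $u_3=1$ and $u_4=2$ we contradict \eqref{eq:nou}.

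\emph{Shape \ref{S3}.} The part $h_jL^j$ of degree $j$ in $(x_2,x_3,x_4)$ is weighted homogeneous, hence so are $h_j$ and $L$. The linear form $L|_{x_1=0}$ is nonzero and lies in one block. If $w_1>\varepsilon$, we take it as the coordinate $x_2$. Every monomial of $M$ is divisible by $x_1$, so $u=(-1,0,1,1)$ contradicts \eqref{eq:nou}.

Hence $w_1=\varepsilon$. Write $x=x_1$. A monomial of $M$ would have weight at most $\frac12+d\varepsilon<1$, so $M=0$. As $D_vP\neq0$ for all $v\neq0$, the form $L$ is nondegenerate. Its coefficients are coprime monomials. After permuting and scaling the other variables,
\[
L=y_1+x^ay_2+x^by_3,\quad 0<a<b,\qquad P=\sum_{j\ge2}c_jx^{k_j}L^j .
\]
Let $\omega$ be the weight of $y_1$, so that $k_j\varepsilon+j\omega=1$ whenever $c_j\neq0$. If two of the $c_j$ were nonzero, we would get $\omega\le d\varepsilon$ and then $1\le(d+d^2)\varepsilon$, which is false. So $P$ is a twisted power \eqref{eq:twisted}. Each $y_i$ has weight at least $\omega-d\varepsilon\ge1/D-2d\varepsilon>\varepsilon$. Since $3D\le d$, a monomial of degree greater than $D$ in $y$ has weight at least $1+1/D-2d^2\varepsilon>1$. Therefore $\deg_y\phi=D$, and (c) holds.
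\end{proof}

\begin{proposition}\label{prop:positive}
Let $\phi$ be a solution of \eqref{eq:MA} in $n$ variables. Suppose that for some positive weights its leading form $P$ has nonzero Hessian determinant. Then $\mu(\phi)\le1+(e+1)/n$.
\end{proposition}
\begin{proof}
Put $k=\mu(\phi)$. We may assume $k\ge2$ and $\deg_w\phi=1$. Each variable occurs in $\phi$ with an exponent at least $k$, so $w_i\le1/k$. Suppose $w_i=w_j=1/k$ with $i\neq j$. Then the terms of $\phi$ of degree at least $k$ in $(x_i,x_j)$ make up a binary form of degree $k$ with constant coefficients. A nontrivial zero $v$ of this form satisfies $\deg_v\phi<k$, which is impossible.

So we may assume $w_i<1/k$ for $i<n$. Every monomial of $P$ other than $x_n^k$ then has degree at least $k+1$. The entries of $\Hess P$ vanish at the origin to order at least $k-1$, except the last diagonal entry, which has order at least $k-2$. Hence the monomials of $\det\Hess P$ have degree at least $n(k-1)-1$. By Lemma~\ref{lem:lead}, $e\ge n(k-1)-1$.
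\end{proof}

\section{Twisted solutions with singular top part}\label{sec:singular}

The \emph{top part} $N$ of a twisted polynomial is the sum of its terms of degree $D$ in $y$. In this section $\det\Hess N=0$. We move to a general value of $x$ and give $x$ a negative weight. This produces a leading form which is a polynomial in the standard frame \eqref{eq:ABC} and has nonzero Hessian determinant. We then show that this determinant has degree at least six.

For a monomial $A^aB^iC^j$ we use the notation
\[
d=a+i+j,\qquad s=i+2j .
\]
For the weights $(-\eta,1,1+\eta,1+2\eta)$ of $(x,y_1,y_2,y_3)$, it is weighted homogeneous of weight $d+s\eta$.

\begin{proposition}\label{prop:model}
Let $\phi$ be a twisted solution of \eqref{eq:MA} with $\det\Hess N=0$. There are $\eta\in\Q$ with $0<\eta\le D-2$ and $G\in K[A,B,C]$ such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
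\item $G$ contains $A^D$, and its monomials satisfy $d\ge2$ and $d+s\eta=D$.
\item The polynomial $g=\det\Hess_{(x,y)}G$ is nonzero, and its degree in $(x,y)$ is at most $e$.
\end{enumerate}
Moreover, on each hyperplane $\{x=c\}$ the restriction of $\phi$ has a direction of degree at most $(e+5)/4$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rigid}, $N=h(x)L^D$ with $L$ nondegenerate. Expand
\begin{equation}\label{eq:expand}
\phi=\sum_{d\ge2}h_{aij}(x)\,L^a(L')^i(L'')^j+\phi_1,\qquad h_{aij}\in K(x),\quad \deg_y\phi_1\le1 .
\end{equation}
Some nonzero term has $s>0$, since otherwise $\Hess_y\phi$ has rank at most one and $f=0$. Such terms have $d<D$. Let $\eta$ be the minimum of $(D-d)/s$ over them. Then $0<\eta\le D-2$, and all terms of the sum satisfy $d+s\eta\le D$.

Translate $x$ so that the Wronskian of the coefficients of $L$ and all nonzero $h_{aij}$ are regular and nonzero at $x=0$. Take the values of $L,L',L''$ at $x=0$ as the coordinates $y_1,y_2,y_3$, and delete the terms of total degree at most one from $\phi$. None of this changes $e$. For the weights $(-\eta,1,1+\eta,1+2\eta)$, Taylor's formula shows that the leading forms of $L,L',L''$ are $A,B,C$. The monomials left in $\phi_1$ are divisible by $x$, so their weights are at most $1+\eta<D$. The leading form of $\phi$ is therefore
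\[
G=\sum_{d+s\eta=D}h_{aij}(0)\,A^aB^iC^j ,
\]
which satisfies (a). By the choice of $\eta$ it contains a monomial other than $A^D$.

For the weights $(0,1,1,1)$ the leading form of $G$ is a multiple of $A^D$, a twisted power after scaling $y_3$. If $g=0$, then Lemma~\ref{lem:rigid} and (a) give $G\in K(x)[A]$, which is false. So $g\neq0$, and Lemma~\ref{lem:lead} gives (b).

The weight of $g$ is $4D-6-4\eta$, and it is at most $e(1+2\eta)$. Hence every term of the sum in \eqref{eq:expand} satisfies
\[
j\le\frac D{1+2\eta}\le\frac{e+2}4+\frac1{1+2\eta}<\frac{e+6}4 ,
\]
and so $j\le(e+5)/4$. Let $v\in K[x]^3$ be a vector with coprime entries on which $L$ and $L'$ vanish. Then $\phi(x,y+tv(x))$ has degree at most $(e+5)/4$ in $t$, and $v(c)\neq0$ for every $c\in K$.
\end{proof}

\begin{proposition}\label{prop:six}
A twisted solution of \eqref{eq:MA} with $\det\Hess N=0$ has $e\ge6$.
\end{proposition}
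\begin{proof}
Take $\eta$, $G$ and $g$ from Proposition~\ref{prop:model}. Note that $D\ge3$. Suppose that $g$ has degree at most five in $(x,y)$. By \eqref{eq:std}, $g\in K[A,B,C]$. Let $g_d$ be its part of degree $d$ in $y$, which again has degree at most five in $(x,y)$.

Since $g$ is weighted homogeneous and $\eta>0$, all monomials of $g_d$ have the same $s$, and the same $a-j=d-s$. If $a>j$, then $A^{a-j}$ divides $g_d$, and $A$ has degree three. If $s$ is odd, then $B$ divides $g_d$, so $g_d$ involves $x$. Consequently the monomials of $g$ satisfy
\begin{equation}\label{eq:star}
d\le5,\qquad a\le j+1,\qquad s\text{ is even if }d=5 .
\end{equation}

If all monomials of $G$ had $d\ge3$, then by \eqref{eq:std} those of $g$ would have $d\ge6$. So $G$ has a monomial with $d=2$. Let $m$ be its value of $s$. Then $D=2+m\eta$ and $1\le m\le4$. The monomials of $G$ satisfy $s\le m$ and $s\eta\in\Z$. Those of $g$ have weight $4D-6-4\eta$, so they satisfy
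\begin{equation}\label{eq:count}
d-2=(4m-4-s)\,\eta,\qquad s\le2d .
\end{equation}
We may multiply $G$ by a nonzero constant. Below $c_0\neq0$ is the coefficient of $A^D$ in $G$, and square brackets denote coefficients of $g$.

\emph{Case $m=1$.} Here $G=c_0A^D+AB$. By \eqref{eq:noC}, $g=A^2$, contrary to \eqref{eq:star}.

\emph{Case $m=2$.} Put $r=D/2$. Then
\[
G=c_0A^{2r}+c_1A^rB+\tfrac12c_2B^2+c_3AC,
\]
with $c_1=0$ if $D$ is odd. If $c_3=0$, the three factors in \eqref{eq:noC} are nonzero polynomials in $A,B$ of positive weight. Distinct monomials in $A,B$ have distinct highest homogeneous parts in $(x,y)$, so each factor has degree at least two. Then $\deg g\ge6$. We may therefore take $c_3=1$, and \eqref{eq:affC} gives
\[
g=c_2CG_A+\bigl(u_0A^{2r-1}+u_1A^{r-1}B+C\bigr)^2-c_2G_{AA}G_B^2 ,
\]
where $u_0=r(2c_0-c_1^2)$ and $u_1=rc_1(1-c_2)$. If $c_1=0$, then $[A^{4r-2}]=u_0^2\neq0$, contrary to \eqref{eq:star}. So $c_1\neq0$, and $r\ge2$ is an integer. If $c_2=0$, then $[A^{2r-2}B^2]=u_1^2\neq0$, again contrary to \eqref{eq:star}. So $c_2\neq0$. By \eqref{eq:star} the coefficient $[A^{2r-1}C]=2rc_0c_2+2u_0$ vanishes. Thus $u_0=-rc_0c_2$ and $c_1^2=c_0(2+c_2)$, and
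\begin{align*}
[A^{4r-2}]&=u_0^2-2r(2r-1)c_0c_1^2c_2\\
&=-rc_0^2c_2\bigl((3r-2)c_2+4(2r-1)\bigr),\\
[A^{3r-2}B]&=2u_0u_1-r(r-1)c_1^3c_2-4r(2r-1)c_0c_1c_2^2\\
&=-rc_0c_1c_2\bigl((7r-5)c_2+2(2r-1)\bigr).
\end{align*}
Both vanish by \eqref{eq:star}. Hence $3r-2=2(7r-5)$, that is $r=8/11$, a contradiction.

\emph{Case $m=3$.} If $\eta\notin\Z$, then $G=c_0A^D+BC$. By \eqref{eq:affC}, $g=3CG_AG_{AA}$ is a multiple of $A^{2D-3}C$, contrary to \eqref{eq:star}. So $\eta$ is a positive integer, and
\[
G=c_0A^{3\eta+2}+c_1A^{2\eta+1}B+c_2A^\eta B^2+c_3A^{\eta+1}C+BC .
\]
The conditions \eqref{eq:count} exclude $d\le3$, and for $d=5$ they make $s$ odd. So $d=4$, and $(\eta,s)$ is $(2,7)$ or $(1,6)$. For $\eta=2$ this makes $g$ a nonzero multiple of $BC^3$. But then $G_A$, $G_{AB}$ and $G_{BB}$ are divisible by $A$, and by \eqref{eq:affC} so is $g$.

Hence $\eta=1$ and $g=C^2(\lambda B^2+\lambda'AC)$. The coefficient of $x^2y_3^4$ must vanish, so $\lambda'=-2\lambda\neq0$. From \eqref{eq:affC} one reads off
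\begin{align*}
[B^2C^2]&=2c_2(2c_2+3c_3),&[A^2BC^2]&=2c_3\bigl(27c_1-8c_2(c_2+c_3)\bigr),\\
[AC^3]&=4c_3(3c_3-c_2),&[A^2B^4]&=4c_2^2\bigl(6c_1+(2c_2-c_3)^2\bigr).
\end{align*}
The left column shows that $c_2c_3\neq0$, and that $t=c_2/c_3$ satisfies $2t^2+2t+3=0$. The coefficients in the right column vanish. The first gives $c_1=-\frac49c_3^2$, and the second then gives $\frac83=(2t-1)^2=-8t-5$. So $t$ is rational, whereas $2t^2+2t+3$ has no rational root.

\emph{Case $m=4$.} If $\eta\in\Z$, then \eqref{eq:count} gives $d-2\ge12-2d$. So $d=5$ and $(12-s)\eta=3$. Then $s$ is odd, contrary to \eqref{eq:star}. If $\eta\notin\Z$, then $G$ has no monomials with $s=1$ or $s=3$, so it is even in $B$. By \eqref{eq:std}, at $B=0$ one has
\[
g=-G_A\,(G_A+CG_{BB})\,(G_{AA}G_{CC}-G_{AC}^2).
\]
The polynomial $G|_{B=0}$ contains $C^2$, and its highest homogeneous part in $(A,C)$ is $c_0A^D$. So it is not a polynomial in one linear form, and the last factor is nonzero by \ref{E2}. Each of the other two factors contains $A^{D-1}$. Hence $g$ has a monomial with $a\ge2D-2\ge4$. By \eqref{eq:star} it has $j\ge3$ and $d\le5$, which is impossible.
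\end{proof}

\section{Twisted solutions quadratic in three variables}\label{sec:quadratic}

If $\det\Hess N\neq0$, this determinant has degree $4D-6$ in $y$. For $D=2$ it could then have total degree two, and we must exclude this. The argument takes place at $x=\infty$, where $N$ is close to the square of a linear form.

\begin{proposition}\label{prop:quad}
Let $N\in K[x,y]$ be a quadratic form in $y$ whose leading form, for some positive weights, is a twisted power. Then $\det\Hess N$ is not a nonzero element of $K[y]$.
\end{proposition}
\begin{proof}
Suppose that it is. We may assume that the leading form is $\frac12A_0^2$, where
\[
A_0=z_1+z_2+z_3,\qquad z_i=x^{a_i}y_i,
\]
and $a_1,a_2,a_3\in\frac12\Z$ are distinct. We work over the complete field $\mathbb K=K((x^{-1/2}))$, with a nonarchimedean absolute value which is trivial on $K$ and has $|x|>1$. The norm of a polynomial in $z$ over $\mathbb K$ is the largest absolute value of its coefficients. Its \emph{initial form} is the coefficient of the highest power of $x$, an element of $K[z]$. By hypothesis $\tau=|N-\frac12A_0^2|<1$. The operator $\theta=x\partial_x$, taken at fixed $y$, does not increase norms.

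Since $\det\Hess N\in K[y]$, its initial form is weighted homogeneous for the weights $a_i$ of $z_i$. So are the factors of that form. Hence
\begin{equation}\label{eq:factors}
\text{each linear factor of the initial form of }\det\Hess N\text{ is a multiple of some }z_i .
\end{equation}

\emph{Step 1, an adapted frame.} In this proof $A$ denotes a linear form over $\mathbb K$ with $|A-A_0|\le\tau$, and $B=\theta A$, $C=\theta B$. The reductions of $A,B,C$ form a Vandermonde matrix in the $a_i$. So $A,B,C$ is a basis, and norms can be computed in it. We claim that $A$ can be chosen so that
\begin{equation}\label{eq:split}
N=\tfrac12A^2+R,\qquad R=\tfrac12r_1B^2+r_2BC+\tfrac12r_3C^2,\qquad r_i\in\mathbb K .
\end{equation}

Write the bilinear form $\Hess_zN$ as $S=A_0\otimes A_0+E$, with $|E|=\tau$. Let $u=u(A)$ be the vector with $A_0(u)=1$ and $B(u)=C(u)=0$. By Cramer's rule, $|u(A)|\le1$ and $|u(A)-u(\tilde A)|\le|A-\tilde A|$. Therefore
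\[
A\longmapsto\frac{S(u,\cdot)}{\sqrt{S(u,u)}}=\bigl(A_0+E(u,\cdot)\bigr)\bigl(1+E(u,u)\bigr)^{-1/2}
\]
maps the ball $|A-A_0|\le\tau$ to itself and contracts distances by the factor $\tau$. For its fixed point, $u$ lies in the kernel of $S-A\otimes A$. This gives \eqref{eq:split}. Put $\sigma=\max_i|r_i|$. Then $\sigma<1$, and $\sigma>0$ because $\det\Hess N\neq0$.

\emph{Step 2, the determinant.} We write $O(\rho)$ for an element of norm at most $\rho$, and $O(r)$ for $O(|r|)$. One has $\theta C=\kappa_1A+\kappa_2B+\kappa_3C$ with $|\kappa_i|\le1$. Apply Lemma~\ref{lem:frame} in the frame $(A,B,C)$, and multiply the first row and the first column of \eqref{eq:frame} by $x$. Let a dot denote $\theta$ applied to the coefficients $r_i$ only. The border becomes
\[
q_1=\kappa_1R_C,\qquad q_2=A+\dot R_B+\kappa_2R_C,\qquad q_3=R_B+\dot R_C+\kappa_3R_C .
\]
In particular $q_3=(r_1+O(r_2))B+(r_2+O(r_3))C$. The corner is $q_0=-A(B+C)+O(\sigma)$, and it has no term in $A^2$. Up to a factor in $\mathbb K^\times$, the determinant $\det\Hess N$ equals
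\[
g=(r_1r_3-r_2^2)(q_0-q_1^2)-r_3q_2^2+2r_2q_2q_3-r_1q_3^2 .
\]
The terms of $g$ without $A$ are $O(\sigma^3)$. Its other coefficients are
\begin{gather*}
[A^2]=-r_3,\qquad [AC]=3r_2^2+O(\sigma|r_3|)+O(\sigma^3),\\
[AB]=2r_1r_2+O(r_2^2)+O(\sigma|r_3|).
\end{gather*}

\emph{Step 3, the initial form.} By \eqref{eq:factors} the initial form of $g$ is not divisible by $A_0$. Hence $g=O(\sigma^3)$. The coefficient $[A^2]$ gives $r_3=O(\sigma^3)$. Then $[AC]$ gives $r_2^2=O(\sigma^3)$, so that $|r_1|=\sigma$. Finally $[AB]$ gives $r_2=O(\sigma^2)$. It follows that
\[
g=-r_3A^2+2r_1r_2AB-r_1^3B^2+O(\sigma^4),\qquad |r_1^3|=\sigma^3 .
\]
So the initial form of $g$ is a nonzero binary form in $\sum z_i$ and $\sum a_iz_i$. It has a linear factor $\sum(\alpha+\beta a_i)z_i$ with $(\alpha,\beta)\neq0$. At least two coefficients of this factor are nonzero, contrary to \eqref{eq:factors}.
\end{proof}

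\section{Examples}\label{sec:examples}

The first example shows that the finite bounds are attained. The others have a common mechanism. They contain an arbitrary polynomial in a few functions which have no common direction of degree zero, and the degree of the Hessian determinant does not depend on that polynomial. We use that $\deg_v$ is additive on products.

\begin{example}[equality]\label{ex:sharp}
Let $k\ge2$ and $\phi=x_1^{k+1}+\dots+x_{n-1}^{k+1}+x_n^k$. Then $e=n(k-1)-1$. For $v\neq0$ the polynomial $D_v^k\phi=(k+1)!\sum_{i<n}v_i^kx_i+k!\,v_n^k$ is nonzero, so $\mu(\phi)=k$. For $n=4$ the highest homogeneous part of $\phi$ is squarefree, so $\phi$ is not twisted.

Let $k\ge1$ and $\phi=x_1^{k+1}+\dots+x_4^{k+1}$. Then $e=4k-4$. For $v\neq0$ the derivative $D_v^k\phi$ is a nonzero linear form. So on a hyperplane which misses the origin every direction has degree at least $k=\lfloor(e+5)/4\rfloor$.
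\end{example}

\begin{example}[four variables]\label{ex:four}
With $A,B$ as in \eqref{eq:ABC} and any polynomial $h$ in two variables, let
\[
\phi=AB+h(x,A).
\]
By \eqref{eq:noC}, $\det\Hess\phi=A^2$, which has degree six. Since $\deg_vA\ge1$ for all $v\neq0$, the choice $h=A^r$ with $r>5$ gives $\mu(\phi)\ge r$.
\end{example}

\begin{example}[five variables]\label{ex:five}
Add a variable $y_4$, put $L=A+x^3y_4$, and let
\[
\phi=\tfrac12B^2+Ly_4+h(x,L).
\]
Apply Lemma~\ref{lem:frame} with $z=(L,B,C,y_4)$. Here $\det\Lambda=1$ and $\Gamma z=(B+3x^2y_4,\,C,\,0,\,0)$. The row of $\Hess_zG$ which belongs to $C$ is zero, and the corresponding entry of $q$ is $G_B=B$. The Hessian determinant of $G$ in $(L,B,y_4)$ is $-1$. Hence $\det\Hess\phi=B^2$, which has degree four. The choice $h=L^r$ with $r>5$ gives $\mu(\phi)\ge r$.
\end{example}

\begin{example}[six or more variables]\label{ex:six}
Let $m=n-6\ge0$, and take the variables $x,t,u_1,\dots,u_m,y_1,\dots,y_4$. Put
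\[
s=t+xu_1+\dots+x^mu_m,\qquad L=xy_1+sy_2-x^2y_3+y_4 .
\]
For any polynomial $h$ in three variables let
\[
\phi=Ly_1+(x+L^2)y_2+(s-2xL)y_3+\tfrac12(u_1^2+\dots+u_m^2)+h(x,s,L).
\]
We show that every variable lies in the algebra $\mathcal A$ generated by the partial derivatives of $\phi$. Put $T=y_1+2Ly_2-2xy_3+h_L$. The derivatives $X_i=\partial\phi/\partial y_i$ are
\[
X_1=L+xT,\qquad X_2=x+L^2+sT,\qquad X_3=s-2xL-x^2T,\qquad X_4=T .
\]
They satisfy $X_2-X_1^2-X_3X_4=x$. So $T,x,L,s\in\mathcal A$. Next $u_j=\phi_{u_j}-x^j\phi_t$ lies in $\mathcal A$, and hence so does $t$. Consequently $\mathcal A$ contains
\begin{align*}
Y_1&=T-h_L=y_1+2Ly_2-2xy_3,\\
Y_2&=\phi_t-h_s=Ty_2+y_3,\\
Y_3&=\phi_x-(\partial_xs)\phi_t-h_x=y_2-2Ly_3+T(y_1-2xy_3).
\end{align*}
Since $Y_3-TY_1+2LY_2=y_2$, it contains $y_2$, and then $y_3$, $y_1$ and $y_4$. Thus $\nabla\phi$ is a polynomial automorphism, and $\det\Hess\phi\in K^\times$.

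If $D_vx=D_vs=0$, then $v$ involves only the directions of the $y_i$. If also $D_vL=0$, then $v=0$, because $x,s,x^2,1$ are linearly independent. So $h=(xsL)^r$ gives $\mu(\phi)\ge r$ as soon as $r$ exceeds the degree of the other terms of $\phi$.
\end{example}

\section{Proof of the degree bounds}\label{sec:proofs}

Let $\phi$ be a twisted solution with top part $N$. By Lemma~\ref{lem:lead} for the weights $(0,1,1,1)$,
\begin{equation}\label{eq:top}
\det\Hess N\text{ is the part of }f\text{ of degree }4D-6\text{ in }y .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The inequality in (i) follows from Theorem~\ref{thm:tri} and Proposition~\ref{prop:positive}. If $\phi$ is not twisted, then (ii) holds for any $\ell$ which vanishes on a direction of least degree. Let $\phi$ be twisted, and take $\ell=x$. If $\det\Hess N=0$, Proposition~\ref{prop:model} applies. Otherwise $e\ge4D-6$ by \eqref{eq:top}. For $c\in K$ let $v\neq0$ be a zero of the ternary form $N(c,y)$. The degree of $\phi(c,y)$ in the direction $v$ is at most $D-1\le(e+2)/4$. The assertions on sharpness are Example~\ref{ex:sharp}.
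\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e\le5$. If $\phi$ is not twisted, both parts follow from Theorem~\ref{thm:all}(i). Let $\phi$ be twisted. By Proposition~\ref{prop:six}, $\det\Hess N\neq0$, and \eqref{eq:top} gives $D=2$. So $\mu(\phi)\le\deg_y\phi=2$, which proves (ii). By Proposition~\ref{prop:quad} the quadratic form $\det\Hess N$ in $y$ involves $x$, so $e\ge3$. Hence no solution with $e\le2$ is twisted, which proves (i). The thresholds are exact by Examples~\ref{ex:sharp} and~\ref{ex:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
The upper bound follows from \ref{E1} and Proposition~\ref{prop:positive} for $n\le3$, and from Theorem~\ref{thm:main} for $n=4$. The value $1$ is attained by a nondegenerate quadratic form, and the larger finite values by Example~\ref{ex:sharp}. The remaining assertions are Examples~\ref{ex:four}, \ref{ex:five} and~\ref{ex:six}.
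\end{proof}

\section{Concluding remarks}\label{sec:end}

For $e=0$ the computations of Propositions~\ref{prop:six} and~\ref{prop:quad} are not needed. A twisted solution has $e\ge2$ by \eqref{eq:top} or by Proposition~\ref{prop:model}(b), since the determinant \eqref{eq:std} vanishes to order at least two in $y$. So, once \ref{E3} is granted, Section~\ref{sec:weights} and Proposition~\ref{prop:model} give a short proof of \cite[Theorem~1.1]{AH}.

Two questions are not settled here. The first is the value of $\delta_5(e)$ for $e\le3$. The second is to describe all right-hand sides $f$ in four variables for which $\mu$ is unbounded on the solutions of \eqref{eq:MA}. By Theorems~\ref{thm:main} and~\ref{thm:all} and by \eqref{eq:top}, such an $f$ has degree at least six, and its solutions with $\mu(\phi)>(e+6)/4$ are twisted with singular top part. We do not know whether $f$ must then be a square, as it is in Example~\ref{ex:four}.

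\end{document}
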